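# When Does Social Learning Fail? A Sharp Threshold for Statistical Discrimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Komiyama and Noda showed that $N$ myopic firms who learn from past hires may stop hiring a minority group. Their theorem assumes symmetric groups, one characteristic, one minority candidate, and more than $\log_2N$ majority candidates per round. We determine when this failure occurs in every dimension, for all pool sizes, and for asymmetric groups. If a majority candidate has negative expected skill with probability $p$, the threshold is $\log N/\log(1/p)$ majority candidates. The population ratio does not enter it. Above the threshold, we find the probability of perpetual underestimation up to a constant factor. On both sides, we find expected regret up to logarithmic factors, and its exact order near the threshold when there is one characteristic. Finally, a temporary subsidy attains the optimal $O(\log N)$ regret with a budget that does not depend on $N$.

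## 1 Introduction

*Statistical discrimination* is unequal treatment that results from inference rather than animus. Komiyama and Noda (2024), henceforth KN, traced it to a lack of data. Firms estimate a separate model of skill for each group and hire the candidate who looks best. A group that looks poor is not hired, so its estimate is not corrected. KN call this *perpetual underestimation*.

Their failure theorem (Theorem 2 of the arXiv version, whose numbering we follow) assumes symmetric groups, $d=1$ characteristic, $K_2=1$ minority candidate, and $K_1>\log_2N$ majority candidates. It gives perpetual underestimation with probability $\tilde\Omega(1)$ and regret $\tilde\Omega(N)$. For $K_1=K_2=1$, they prove $\tilde O(\sqrt N)$ regret. They conjecture that the failure persists under weaker assumptions, and that the positive result extends to larger balanced pools.

This paper settles both questions. Let $p_1$ be the probability that a majority candidate has negative expected skill. We show that the worst exclusions of the minority last about $p_1^{-K_1}$ rounds. For symmetric groups with $K_2\le K_1\le(\log N)^{O(1)}$, expected regret without intervention is, up to logarithmic factors,
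$$\min\{N,\;p_1^{-K_1}\}.$$
Thus the assumption $d=1$ can be dropped. Logarithmic growth of $K_1$ cannot be dropped, although its constant changes. Every fixed pool, however unbalanced, has $O(\log N)$ regret, whereas a balanced pool of logarithmic size can have nearly linear regret.

We then turn to policy. The hybrid mechanism of KN has $\tilde O(\sqrt N)$ regret and a budget polylogarithmic in $N$ for symmetric groups, and they leave asymmetric groups open. We analyze a different rule, the *catch-up mechanism*. For symmetric and asymmetric groups alike, it has $O(\log N)$ regret and a finite expected budget over an infinite horizon. Both bounds are polylogarithmic in the pool size.

## 2 Related Literature

**Statistical Discrimination.** The classical theories are due to Phelps (1972), Arrow (1973), and Coate and Loury (1993). The closest work is KN. We take from it the model and the idea that exclusion begins with an estimate close to zero. Our contribution is to find how close it must be, how long the exclusion lasts, and that no other event costs much more.

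**Social Learning.** Banihashem et al. (2023) bound failure probabilities of myopic agents without contexts. Slivkins et al. (2025) characterize when the greedy algorithm succeeds on a fixed instance with a finite reward structure. Our model succeeds on every fixed instance, and the question is how long success takes.

**Multi-armed Bandit.** Bastani et al. (2021) prove logarithmic regret for the greedy algorithm with two arms and a shared, diverse context. Kim and Oh (2024) prove polylogarithmic regret when all arms share one parameter. For arm-specific parameters, Kannan et al. (2018) prove $\tilde O(\sqrt N)$ regret after a large enough warm start. They also show that the warm start must grow as context noise or coefficients shrink. We hold these quantities fixed and vary the number of candidates. We use their idea that selected contexts remain diverse, in the small-ball form of Koltchinskii and Mendelson (2015).

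**Subsidies for Exploration.** Kannan et al. (2017) study payments that induce fair play. Chen et al. (2018) obtain horizon-independent payments in a model with heterogeneous users by paying only for rarely chosen arms. Our mechanism combines this idea with forced sampling as in Goldenshluger and Zeevi (2013). Theorem 5 adapts the lower-bound method of the latter paper.

## 3 Model

**Basic Setting.** There are two groups $g\in\{1,2\}$, and $\bar g$ denotes the rival of $g$. In each round $n=1,\dots,N$, where $N\ge2$, a firm hires one worker $\iota(n)$ from a fresh pool with $K_g\ge1$ members of group $g$. A group-$g$ worker $i$ has observable characteristics $x_i\sim\mathcal N(\mu_g,\Sigma_g)$ in $\mathbb R^d$ and skill
$$y_i=q_i+\epsilon_i,\qquad q_i=x_i'\theta_g,\qquad \epsilon_i\sim\mathcal N(0,\sigma_\epsilon^2).$$
All draws are independent, $\Sigma_g$ is positive definite, $\sigma_\epsilon>0$, and $\theta_g\neq0$. The characteristics and skills of hired workers become public. Groups are *symmetric* if $(\mu_g,\Sigma_g,\theta_g)$ does not depend on $g$. We assume symmetry only where stated.

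**Prediction.** Before round 1, society observes $\nu_g\ge1$ random workers of group $g$. Firms use the ridge estimate $\hat\theta_g=(\lambda I+X_g'X_g)^{-1}X_g'Y_g$, where $\lambda>0$ and $(X_g,Y_g)$ are the group's data so far. The *score* of worker $i$ is $x_i'\hat\theta_g$.

**Mechanism.** A firm maximizes score plus subsidy. Under *laissez-faire* (LF), all subsidies are zero.

**Regret and Budget.** Regret is $\mathrm{Reg}(N)=\sum_{n\le N}(\max_iq_i-q_{\iota(n)})$, and $\mathrm{Sub}(N)$ is the total subsidy paid.

**Notation.** Let $K=K_1+K_2$ and $\ell=\log(eK)$. Positive constants $c,C$ depend only on $d,\lambda,\sigma_\epsilon$ and $(\mu_g,\Sigma_g,\theta_g,\nu_g)_g$. Unless stated otherwise, they do not depend on $K_1$, $K_2$, or $N$. The symbol $\asymp$ means equality up to such constants, and $\tilde\Theta$ also hides powers of $\log(NK)$.

## 4 Laissez-Faire

### 4.1 The Length and Cost of an Exclusion

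Let $q_g^*$ be the largest $q_i$ in group $g$ in a round. Define
$$p_g=\Pr[q_i<0\mid i\text{ in group }g],\qquad T_g=\min\{N,\;p_{\bar g}^{-K_{\bar g}}\},\qquad \Delta_g=\mathbb E(q_g^*-q_{\bar g}^*)_+.$$
If $\hat\theta_g$ is almost zero, group $g$ is hired only when all its rivals have negative scores. Hence $T_g$ is the natural length of an exclusion, and $\Delta_g$ is its cost per round.

Two further quantities describe how small the estimate must be and how likely that is. We write them for group 2. Put $T=T_2$, $\kappa=\log(1/p_1)$, and
$$L=1+\log T,\qquad \eta=1+\kappa K_1-\log T\ge1,\qquad \omega=\log(1+\eta/L).$$
Then define, for $0<r\le1$,
$$\rho^2=\min\left\{1,\ \frac{\omega}{L+(\log K_2)/\min\{1,\omega\}}\right\},\qquad
\psi(r)=\begin{cases}r^{\min\{d,\nu_2\}}&\nu_2\ne d,\\ r^d\log(e/r)&\nu_2=d.\end{cases}$$
Let $\Psi_2=\psi(\rho)$, and define $\Psi_1$ by exchanging the labels. Since $\omega\ge1/(2L)$, both numbers lie between $c(\log NK)^{-3d/2}$ and $1$.

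### 4.2 Perpetual Underestimation

**Definition 1 (Perpetual Underestimation).** Group 2 is *perpetually underestimated* if none of its members is hired in rounds $1,\dots,N$. We denote this event by $\mathrm{PU}$.

**Theorem 1 (Sharp Threshold).** Under laissez-faire, the following hold.

(a) If $K_1\ge(\log N)/\kappa$, then $\Pr[\mathrm{PU}]\ge c\Psi_2$. If also $K_2\le N$, then $\Pr[\mathrm{PU}]\asymp\Psi_2$.

(b) If $K_1\le(\log N)/\kappa$, then $\Pr[\mathrm{PU}]\le C\exp(-cNp_1^{K_1})$.

*Proof.* See Appendix B.1.

For example, fix $a>0$ and let $K_2\le K_1=\lceil a\log N\rceil$ and $\nu_2>d$. If $a\kappa>1$, the probability is of exact order $(\log N)^{-d/2}$. If $a\kappa<1$, it is at most $C\exp(-cN^{1-a\kappa})$. For $d=1$, the argument of KN gives a lower bound of order $1/\log N$.

**Remark 1.** The threshold equals $\log_2N$ exactly when $\mu_1'\theta_1=0$. It is lower when $\mu_1'\theta_1>0$, which is the case worked out in KN's proof. It is higher when $\mu_1'\theta_1<0$, and part (b) shows that their theorem does not extend to that case.

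### 4.3 Regret for All Pool Sizes

**Theorem 2 (Regret under Laissez-Faire).** For all $d,K_1,K_2$, and $N$,
$$c\sum_g\Delta_gT_g\Psi_g-C\sqrt{\log(NK)}\;\le\;\mathbb E[\mathrm{Reg}^{\rm LF}(N)]\;\le\;C\ell^3\sum_g\Delta_gT_g+C\ell^4\log N.$$
In particular, $1+\mathbb E[\mathrm{Reg}^{\rm LF}(N)]=\tilde\Theta(1+\Delta_1T_1+\Delta_2T_2)$.

*Proof.* See Appendix B.2.

The upper bound measures learning on each group's own clock. About $\ell^3$ hires make an estimate accurate, and each of them takes at most about $T_g$ rounds. Once both estimates are accurate, regret is quadratic in their errors.

For symmetric groups with $K_2\le K_1$, we have $\Delta_2\asymp K_2/(K\sqrt\ell)$. Indeed, adding one variable to $k$ standard normals raises the expected maximum by $\int\Phi^k(1-\Phi)\asymp1/(k\sqrt{\log(ek)})$, where $\Phi$ is the standard normal distribution function. With $K_1=\lceil a\log N\rceil$, regret is therefore
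$$\tilde\Theta\big(N^{\min\{1,a\kappa\}}\big)\qquad\text{for every }K_2\le K_1,\text{ including }K_2=K_1.$$
For fixed $K_1,K_2$, regret is $O(\log N)$. This improves KN's Theorem 1 and proves the conjecture in their Remark 1 for every fixed pool size.

**Remark 2.** KN simulate $K_1=10$ and $N=1{,}000$ and observe nearly linear regret. Their parameters give $p_1\approx4\times10^{-4}$, so $p_1^{-K_1}\approx10^{34}$. The logarithmic regime lies far beyond their horizon.

### 4.4 Exact Regret with One Characteristic

In the setting of KN's failure theorem, the lower bound of Theorem 2 has the right leading term.

**Theorem 3 (Exact Order).** Let $d=1$, and let constants also depend on $K_2$. Then
$$\mathbb E[\mathrm{Reg}^{\rm LF}(N)]\le C\Delta_2T_2\Psi_2+C\ell^4\log N.$$

*Proof.* See Appendix B.3.

Take symmetric groups, $K_2=1$, $\nu_2\ge2$, and $K_1=\lceil a\log N\rceil$ with $a$ fixed. As $N\to\infty$, expected regret is of exact order
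$$\frac{N^{a\kappa}}{(\log N)^2\sqrt{\log\log N}}\quad(a\kappa\le1),\qquad\qquad\frac{N}{(\log N)^{3/2}\sqrt{\log\log N}}\quad(a\kappa>1).$$

## 5 The Catch-Up Mechanism

Let $N_g(n)$ be the number of group-$g$ hires in rounds $1,\dots,n-1$, and let $b_n=\log(enK)$.

**Definition 2 (Catch-Up Mechanism).** Group $g$ is *short* in round $n$ if $N_g(n)<b_n^4$. Each worker of a short group carries the subsidy $b_n$. No other subsidy is offered.

This is an index policy in the sense of KN. The government needs neither the horizon, nor the distribution of workers, nor data on rejected candidates.

**Theorem 4 (Performance of the Catch-Up Mechanism).** For all $d,K_1,K_2$, and $N$,
$$\mathbb E[\mathrm{Reg}(N)]\le C\ell^{5/2}\log N+C\ell^{9/2},\qquad\mathbb E[\mathrm{Sub}(\infty)]\le C\ell^5.$$
Over an infinite horizon, the expected number of rounds in which a subsidy is offered is at most $C\ell^4$. In particular, the intervention ends almost surely.

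*Proof.* See Appendix B.4.

When $K$ is of order $\log N$, a budget of $O((\log\log N)^5)$ thus replaces nearly linear regret by $O(\log N\,(\log\log N)^{5/2})$. The dependence of regret on $N$ cannot be improved.

**Theorem 5 (Logarithmic Lower Bound).** Fix $K_1,K_2$ and $\theta^0\ne0$, and let $\theta_2=z\theta^0$. Every decision rule satisfies $\sup_{z\in[1,2]}\mathbb E_z[\mathrm{Reg}(N)]\ge c_K\log N$, where $c_K>0$ may depend on $K_1,K_2$.

*Proof.* See Appendix B.5.

## 6 Conclusion

In this model, whether social learning fails depends on the size of the rival pool, through the comparison of $p_1^{-K_1}$ with $N$. A subsidy whose cost does not grow with the horizon removes the failure.

One gap remains. For $d\ge2$, we have the exact order of the probability of perpetual underestimation, but we determine regret only up to logarithmic factors. The missing step is a multidimensional version of Lemma 12, which controls returns of the estimate to a neighborhood of zero. We also do not claim that the powers of $\ell$ are optimal.

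## Appendix A: Lemmas

### A.0 Common Inequalities

A linear change of coordinates within each group gives $\Sigma_g=I$ and replaces $\lambda I$ by a fixed positive definite matrix $\Lambda_g$. Scores and skills are unchanged. We use these coordinates throughout.

A rule is *flat* if subsidies are constant within each group and determined by the past. Laissez-faire and the catch-up mechanism are flat. So is the *solo process*, which always hires the top-scoring group-1 worker (an infinite subsidy). On common draws, laissez-faire agrees with the solo process until the round $\tau$ of the first group-2 hire.

Estimates are almost surely nonzero. Given the past, write
$$\delta_g=\|\hat\theta_g-\theta_g\|,\quad u_g=\hat\theta_g/\|\hat\theta_g\|,\quad m_g=\mu_g'u_g,\quad m_g^\circ=\mu_g'\theta_g/\|\theta_g\|.$$
Then $p_g=\Phi(-m_g^\circ)$, $|m_g|\le\|\mu_g\|$, and $|m_g-m_g^\circ|\le C\min\{\delta_g,1\}$. The top score in group $g$ is $\|\hat\theta_g\|(m_g+M_g)$, where $M_1,M_2$ are independent maxima of $K_1,K_2$ standard normals.

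Let $h_g$ be the conditional probability that the hire comes from group $g$. Under laissez-faire, a group wins if its top score is positive and its rival's is negative. Hence
$$h_g\ge c\,\Phi(-m_{\bar g})^{K_{\bar g}}\ge c\,p_{\bar g}^{K_{\bar g}}\exp(-CK_{\bar g}\min\{\delta_{\bar g},1\}).\tag{1}$$

If an event $\mathcal E$ has probability $h$, Jensen's inequality applied to $\exp(\max_i\|x_i\|^2/4)$ gives
$$\mathbb E[\max\nolimits_i\|x_i\|^2\mid\mathcal E]\le C\log(eK/h).\tag{2}$$
The same bound holds for $M_g^2$. Also, for $b\ge0$,
$$\Pr[M_2\ge\|\mu_2\|+\tfrac12\sqrt{\log K_2}+b]\ge ce^{-8b^2}.\tag{3}$$
Indeed, the probability is at least $c$ when $2b\le\sqrt{\log K_2}$, and at least $\Phi(-\|\mu_2\|-2b)$ otherwise.

For a fixed group, let $v_t$ be its estimate after $t\ge0$ hires. Let $\bar V_t=\Lambda_g+X_g'X_g$ at that time, and let $e_t=\|v_t-\theta_g\|$. Events and expectations indexed by $t$ include the requirement that the $t$-th hire occurs. Each value of $t$ is left at most once, so for $f\ge0$,
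$$\mathbb E\sum_{n\le N}h_g(n)f(\hat\theta_g(n))\le\sum_{t<N}\mathbb Ef(v_t).\tag{4}$$

We use the following bound of Abbasi-Yadkori et al. (2011, Theorem 1). For adaptively chosen rows of $X$, conditionally $\mathcal N(0,\sigma_\epsilon^2)$ noises $\epsilon$, and fixed $t,b>0$, with probability at least $1-e^{-b}$ and at all times,
$$\|X'\epsilon\|^2_{(tI+X'X)^{-1}}\le\sigma_\epsilon^2\big(2b+\log\det(I+X'X/t)\big).\tag{5}$$

### A.1 Estimation

**Lemma 6 (Learning on a Group's Own Clock).** Consider a flat rule and $t\ge1$. Let $\mathcal A$ be an event on which the $t$-th hire occurs, and suppose $\mathbb E[\mathbf 1_{\mathcal A}(1+\operatorname{tr}\bar V_t/t)]\le B$, where $B\ge1$. Then, for $a\ge0$,
$$\Pr[\mathcal A,\ t\min\{e_t^2,1\}\ge a]\le CBe^{-ca}.$$

*Proof.* Condition on the past and on a hire from group $g$. The hired worker has $x=\mu_g+\xi u_g+x^\perp$, where $x^\perp\sim\mathcal N(0,I-u_gu_g')$ is independent of $\xi$. The density of $\xi$ is the standard normal density times a nondecreasing function. Thus $\xi$ stochastically dominates $\mathcal N(0,1)$. For a unit vector $w$, with its sign chosen so that $w'u_g\ge0$, the variable $w'x$ dominates $\mathcal N(w'\mu_g,1)$. Therefore
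$$\Pr[|w'x|\ge1\mid\text{past, hire from }g]\ge\Phi(-1-\|\mu_g\|).\tag{6}$$
So $\exp(c't-w'\bar V_tw)$ is a supermartingale along the hires for some $c'>0$, and $\Pr[w'\bar V_tw\le c't/2]\le e^{-c't/2}$.

Fix $\Gamma\ge1$ and consider the event $1+\operatorname{tr}\bar V_t/t\le\Gamma$. There the map $w\mapsto\|\bar V_t^{1/2}w\|$ is $\sqrt{t\Gamma}$-Lipschitz. A net of the sphere with mesh $c/\sqrt\Gamma$ shows that $\lambda_{\min}(\bar V_t)\ge c't/8$, except with probability $C\Gamma^{d/2}e^{-c't/2}$.

This eigenvalue bound gives $tI+X'X\preceq C\bar V_t$. Since $v_t-\theta_g=\bar V_t^{-1}(X'\epsilon-\Lambda_g\theta_g)$, inequality (5) yields $te_t^2\le C(1+b+\log\Gamma)$, except with further probability $e^{-b}$.

We may assume that $a$ exceeds a large constant and that $a\le t$. Take $b=\log\Gamma=\varepsilon a$ for a small constant $\varepsilon$. Then $te_t^2<a$. The three exceptional probabilities sum to at most $Be^{-\varepsilon a}+Ce^{\varepsilon ad/2-c't/2}+e^{-\varepsilon a}$, which proves the lemma. ∎

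By (2), we may take $B=C\log(eK_1)$ in the solo process. For any flat rule, we may take $B=Cn\ell$ when $\mathcal A$ says that the $t$-th hire occurs by round $n$.

Under laissez-faire, (1) gives $h_g\ge ce^{-CK}$. By (2), each hire then has conditional second moment at most $CK$, so we may take $B=CK$. Whenever $B=CK$ is valid for all $t$, integrating and summing the tail bound gives
$$\sum_{t<N}\mathbb E\min\{e_t^2,1\}\le C\ell\log N,\qquad\sum_{t\ge0}\Pr[e_t>\varepsilon]\le C\ell\varepsilon^{-2}\quad(0<\varepsilon\le1).\tag{7}$$

**Lemma 7 (Small Initial Estimates).** For group 2 and $0<r\le1$, $\Pr[\|v_0\|\le r]\asymp\psi(r)$.

*Proof.* The initial data $(X,Y)$ form a nondegenerate Gaussian vector. Its density is at most a constant times a centered isotropic Gaussian density, and at least a constant times that density on bounded sets. We therefore compute under the isotropic law. There $Y$, $Z=X'Y/\|Y\|$, and $Q=\|X\|_F^2-\|Z\|^2$ are independent, and $Z$ is isotropic Gaussian in $\mathbb R^d$. Moreover,
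$$c\|v_0\|\le\|Y\|\|Z\|\le C(1+\|Z\|^2)(1+Q)\|v_0\|.$$
We have $\Pr[\|Z\|/(1+\|Z\|^2)\le a]\le Ca^d$ and $\mathbb E(1+Q)^d<\infty$. So the right inequality gives the upper bound $C\,\mathbb E\min\{1,r/\|Y\|\}^d$. For the lower bound, use the left inequality on $\{\|Y\|,\|Z\|,Q\le1\}$. Both bounds are of order
$$\int_0^1\min\{1,r/z\}^dz^{\nu_2-1}\,dz\asymp\psi(r).\qquad∎$$

Since $\psi(r)/r^d$ is nonincreasing, the lemma gives $\Pr[\|v_0\|\le A\rho]\le CA^d\psi(\rho)$ for $A\ge1$. It also gives $\Pr[\|v_0\|\le a\rho]\ge ca^d\psi(\rho)$ for $a\le1$.

**Lemma 8 (Stability of the Solo Process).** There are $c_2>0$ and an event $\mathcal I$ of positive probability, determined by group 1's initial sample, such that in the solo process
$$\Pr[\inf\nolimits_t\|v_t\|\ge c_2\mid\mathcal I]\to1\qquad\text{as }K_1\to\infty.$$

*Proof.* We have $v_0'\theta_1\ne0$ when all initial rows are near $\Lambda_1\theta_1$ and all initial skills are near 1. Hence, for some $a>0$, the event $\mathcal I=\{\|v_0\|\ge a,\ |v_0'\theta_1|\ge a\|v_0\|\}$ has positive probability.

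Put $k=\log K_1$. Each of the following statements holds on $\mathcal I$ with probability tending to one. The first hire $x$ has $\sqrt k\le\xi\le2\sqrt k$ and $\|x^\perp\|\le k^{1/4}$. Hence $|x'\theta_1|\ge a\sqrt k/2$ and $\|x\|\le3\sqrt k$. For a small constant $\varepsilon$ and all $1\le t\le\varepsilon k$,
$$|x'(v_t-\theta_1)|\le\|v_t-\theta_1\|_{\bar V_t}\le\|\epsilon\|+\|\theta_1\|_{\Lambda_1}\le a\sqrt k/4,$$
where $\epsilon$ lists the noises observed so far. Thus $\|v_t\|\ge a/12$ for these $t$. Finally, Lemma 6 gives $e_t\le\|\theta_1\|/2$ for all $t>\varepsilon k$, except with probability $\sum_{t>\varepsilon k}Cke^{-ct}\to0$. ∎

### A.2 Hiring Probabilities

Put $\beta=\sqrt{\log K_2}$ and $\zeta=\min\{\omega,\sqrt\omega\}$. The definitions give
$$\rho=\min\Big\{1,\frac{\zeta}{\sqrt{L\min\{1,\omega\}+\beta^2}}\Big\},\qquad Le^\omega=\kappa K_1+2\asymp K_1,\qquad Tp_1^{K_1}=e^{1-\eta}.$$
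When $\omega$ is bounded by a constant, $K_1\asymp L$ and $\zeta\asymp\omega\asymp\eta/L$.

**Lemma 9 (Inside the Critical Radius).** There are constants $c_1,\omega_0$ such that the following holds under laissez-faire whenever $\|\hat\theta_2\|\le c_1\rho\|\hat\theta_1\|$. If $\omega\ge\omega_0$, then $h_2\le1/(2T)$. If $\omega<\omega_0$, then $h_2\le2e^{-cL}$; if in addition $\delta_1\le1/L$, then $h_2\le C/T$.

*Proof.* Let $W=(\|\mu_2\|+M_2)_+$. A group-2 hire requires $m_1+M_1\le c_1\rho W$. Since $\rho\le\sqrt{\omega/(L+\beta^2)}$, a union bound gives $\Pr[c_1\rho W>\sqrt\omega]\le e^{-2L}$ for small $c_1$. Also $\Phi(-\sqrt\omega-\|\mu_1\|)\ge ce^{-2\omega/3}$, and $K_1\asymp Le^\omega$. Thus
$$h_2\le\Phi(\sqrt\omega+\|\mu_1\|)^{K_1}+e^{-2L}\le\exp(-cLe^{\omega/3})+e^{-2L}.$$
For large $\omega_0$, this proves the first two bounds.

For the third, let $\gamma=(\log\Phi)'(-m_1^\circ)$. Concavity of $\log\Phi$ gives
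$$h_2\le\mathbb E\,\Phi(c_1\rho W-m_1)^{K_1}\le p_1^{K_1}e^{CK_1\delta_1}\,\mathbb Ee^{aW},\qquad a=\gamma c_1K_1\rho\le\frac{Cc_1\eta}{\sqrt{\eta+\beta^2}}.$$
The variable $W$ is a 1-Lipschitz function of standard normals, and $\mathbb EW\le C(1+\beta)$. By Gaussian concentration, $\mathbb Ee^{aW}\le\exp(a\mathbb EW+a^2/2)\le e^\eta$ for small $c_1$. Since $K_1\delta_1\le C$, we obtain $h_2\le C/T$. ∎

**Lemma 10 (Outside the Critical Radius).** There is a constant $A_0$ such that the following holds under laissez-faire. If $\rho<1$, $\delta_1\le1/L$, and $\|\hat\theta_2\|\ge A\rho$ with $A\ge A_0$, then
$$Th_2\ge c\min\{e^{c\sqrt A},\sqrt T\}.$$

*Proof.* Let $z=\sqrt A\,\zeta$. Since $\|\hat\theta_1\|\le C$, group 2 is hired if $m_1+M_1<z$ and $m_2+M_2>Cz/(A\rho)$. For large $A_0$, the last threshold is at most $\beta/2+CA^{-1/2}\sqrt{\min\{\eta,L\}}$. Enlarging $A_0$ and using (3),
$$h_2\ge c\,\Phi(z-m_1)^{K_1}e^{-\min\{\eta,L\}/4}.$$
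We have $\omega\le1+z^2/A$ and $-\log\Phi(z-m_1)\le Ce^{-z^2/4}$. For $A\ge8$, it follows that
$$-K_1\log\Phi(z-m_1)\le CLe^{-z^2/8}.$$
This is at most $L/4$ once $z$ exceeds a constant $z_0$. In that case, $Th_2\ge c\sqrt T$.

If $z\le z_0$, then $\omega$ is bounded, $K_1\asymp L$, and $z\ge c\sqrt A\,\eta/L$. Therefore
$$K_1\log\Phi(z-m_1)\ge-\kappa K_1-CK_1\delta_1+cK_1z\ge-\kappa K_1-C+c\sqrt A\,\eta.$$
Hence $Th_2\ge c\exp(c\sqrt A\,\eta-2\eta)$, which suffices for large $A_0$. ∎

### A.3 Regret per Round

Let $\mathrm{reg}$ be the expected regret of a round given the past, and let $\pi_g=\Pr[q_g^*>q_{\bar g}^*]$. Call group $g$ *accurate* if $\delta_g\le c_0/\ell$, where the small constant $c_0$ is chosen in the next proof.

**Lemma 11 (Regret per Round).** We have $\pi_g\ge e^{-C\ell}$. Under a flat rule:

(a) $\mathrm{reg}\le C\sqrt\ell$, and for either $g$,
$$\mathrm{reg}\le\Delta_g+C\sqrt\ell\min\{\delta_{\bar g}^2,1\}+Ch_g\sqrt{\log(eK/h_g)}.$$

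(b) If both groups are accurate and $\bar g$ is not subsidized, then $h_g\ge\pi_g/4$.

(c) If both groups are accurate and neither is subsidized, then $\mathrm{reg}\le C\ell^{3/2}\sum_gh_g\delta_g^2$.

*Proof.* Let $R_g=\mu_g'\theta_g+\|\theta_g\|M_g$, so that $(R_1,R_2)$ has the law of $(q_1^*,q_2^*)$. The hired group $\hat g$ is a function of $(M_1,M_2)$. Given this pair, the hired worker has expected skill $\mu_{\hat g}'\theta_{\hat g}+M_{\hat g}u_{\hat g}'\theta_{\hat g}$. Hence
$$\mathrm{reg}=\mathbb E[\max\nolimits_gR_g-R_{\hat g}]+\sum_g(\|\theta_g\|-u_g'\theta_g)\,\mathbb E[M_g\mathbf 1\{\hat g=g\}].\tag{8}$$
Here $0\le\|\theta_g\|-u_g'\theta_g\le C\min\{\delta_g^2,1\}$. With $D=R_2-R_1$, the first term is at most $\Delta_g+\mathbb E[|D|\mathbf 1\{\hat g=g\}]$. Now (2) gives (a).

The density of each $M_g$ is log-concave, and convolution preserves log-concavity. So $F_\pm(z)=\log\Pr[\pm D>z]$ are concave and nonpositive. Require the rival's maximum to be at most $2\sqrt\ell$ and one normal variable of the winning group to exceed $C\sqrt\ell$. This gives $F_\pm(\sqrt\ell)\ge-C\ell$, and in particular $\pi_g\ge e^{-C\ell}$. By concavity, $|F_\pm'(z)|\le C\sqrt\ell$ for $z\le\sqrt\ell/2$.

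Put $\pi=\min_g\pi_g$. It follows that there is $c_3>0$ with two properties on $|z|\le c_3/\sqrt\ell$. Each $\Pr[\pm D>z]$ is within a factor 2 of its value at zero, and the density of $D$ is at most $C\sqrt\ell\,\pi$.

Let $\hat D$ be the top score of group 2 minus that of group 1. Put $\delta=\delta_1+\delta_2$ and $H=1+|M_1|$. Since $|M_2|\le C(H+|D|)$, we have $|D-\hat D|\le C\delta(H+|D|)$. For small $c_0$, a sign disagreement between $D$ and $\hat D$ therefore implies $|D|\le C_1\delta H$.

Choose a constant $C_2$ with $K\,\mathbb E[H^2\mathbf 1\{H>C_2\sqrt\ell\}]\le\pi/4$. Then choose $c_0$ with $2c_0C_1C_2\le c_3$. The signs agree when $H\le C_2\sqrt\ell$ and $|D|>c_3/\sqrt\ell$. So $h_g\ge\pi_g/2-\pi/4$, which proves (b).

Without subsidies, the first term of (8) is at most $\mathbb E[|D|\mathbf 1\{|D|\le C_1\delta H\}]$. The part with $H\le C_2\sqrt\ell$ contributes at most $C\delta^2\ell\cdot\sqrt\ell\,\pi$. Given $M_1$, the density of $D$ is at most $CK$, so the remaining part contributes at most $C\delta^2\pi$. By (2) and (b), the sum in (8) is at most $C\sqrt\ell\sum_gh_g\delta_g^2$. Since $\pi\le4h_g$ for both groups, (c) follows. ∎

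### A.4 Returns to Zero

**Lemma 12 (Visits to a Small Interval).** Let $d=1$ and $r\le r_0=\min\{1,|\theta_2|/4\}$. Under laissez-faire, group 2 satisfies
$$G(r):=\sum_{t\ge0}\Pr[|v_t|\le r]\le C\psi(r).$$

*Proof.* Lemma 7 handles $t=0$. For $t\ge1$, write $S_t=\bar V_tv_t=S_{t-1}+x_ty_t$. Let $\mathbb E^0$ denote expectation when $\theta_2$ is replaced by zero. Up to the $t$-th hire, the likelihood ratio of the true law to this law is
$$\exp\big\{\big(\theta_2S_t-\theta_2^2(\bar V_t-\Lambda_2)/2\big)/\sigma_\epsilon^2\big\}.$$
On $\{|v_t|\le r\}$, it is at most $Ce^{-c\bar V_t}$.

For $y\sim\mathcal N(0,\sigma_\epsilon^2)$ and $a>0$,
$$\Pr[|S+xy|\le a]\le Ca|xS|^{-1/2}.$$
If $|S|\ge2a$, this follows by bounding the relevant density by $C|x|^{-1}e^{-cS^2/x^2}$. If $|S|<2a$, use $\min\{1,Ca/|x|\}\le C(a/|x|)^{1/2}$. Taking $a=r\bar V_t$ gives
$$\Pr[|v_t|\le r]\le Cr\,\mathbb E^0\big[e^{-c\bar V_t}|x_t|^{-1/2}|S_{t-1}|^{-1/2}\big].$$

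Recall from the proof of Lemma 6 that the density of $\xi$ is a normal density times a nondecreasing function. The latter has Gaussian mean one, so it is at most $1/\Phi(-b)$ on $(-\infty,b]$. Thus a hired $x$ has uniformly bounded conditional density on $[-1,1]$, and its conditional mean of $|x|^{-1/2}$ is at most $C$. Integrating over $y_{t-1}$ bounds the conditional mean of $|S_{t-1}|^{-1/2}$ by $C|x_{t-1}|^{-1/2}$. Here $(x_0,y_0)$ denotes the last initial observation.

Replace $e^{-c\bar V_t}$ by $e^{-c\bar V_{t-2}}$, or by 1 if $t=1$, and integrate out $x_t,y_{t-1},x_{t-1}$ in turn. Inequality (6) also holds when $\theta_2=0$, so $\Pr[|v_t|\le r]\le Cre^{-ct}$. Summing over $t$ and using $r\le\psi(r)$ completes the proof. ∎

## Appendix B: Proofs

### B.1 Proof of Theorem 1

*Lower bound.* We prove, for all $N,K_1,K_2$, that
$$\Pr[\tau>T]\ge c\psi(\rho).\tag{9}$$
In part (a), $T=N$, so this is the desired bound.

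Condition on an initial group-2 estimate of norm at most $c_1c_2\rho$, where we may assume $c_1c_2\le1$. By Lemma 7, this event has probability at least $c\psi(\rho)$. It is independent of the solo process.

First suppose that $K_1\ge K_0$ for a large constant $K_0$, and condition on $\mathcal I$. Call round $n$ of the solo process *bad* in either of two cases:

- $\|\hat\theta_1\|<c_2$;
- $\omega<\omega_0$, $n>L^4$, and $\delta_1>1/L$.

When $\omega<\omega_0$, we have $L\asymp K_1$. Lemmas 6 and 8 thus show that the probability of ever seeing a bad round tends to zero as $K_1\to\infty$, uniformly in $N$.

In a round $n\le\tau$ that is not bad, Lemma 9 gives $h_2\le\bar h_n$. Here $\bar h_n=1/(2T)$ if $\omega\ge\omega_0$. Otherwise, $\bar h_n=2e^{-cL}$ for $n\le L^4$, and $\bar h_n=C/T$ afterwards. For large $K_0$, all $\bar h_n\le1/2$, and $\sum_{n\le T}\bar h_n\le C_3$ with $C_3$ independent of $K_0$.

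So, with probability at least $\prod_{n\le T}(1-\bar h_n)\ge e^{-2C_3}$, group 2 is not hired in any round $n\le T$ that precedes the first bad round. Subtracting the probability of a bad round leaves at least $e^{-2C_3}/2$ for large $K_0$.

If $K_1<K_0$, then $T$ and $\omega$ are bounded and $\rho\le C/\sqrt{1+\beta^2}$. In each round, group 2's top score is below a constant $C_4$ with probability at least $1/2$. Independently, the solo process has top scores above $C_4$ in all of the first $\lceil p_1^{-K_0}\rceil$ rounds with positive probability. Only finitely many values of $K_1$ are involved, so (9) follows.

*Upper bound in (a).* If $\rho=1$, there is nothing to prove. Otherwise, $\beta^2\le L$ gives $\omega\le2L$ and $\rho\ge cL^{-3/2}$. In particular, $\log(eK_1)\le CL$.

By Lemma 6, the solo process has $\delta_1\le1/L$ in all rounds $\lceil N/2\rceil<n\le N$, except with probability $CLNe^{-cN/L^2}\le C\psi(\rho)$. Suppose the initial group-2 estimate has norm at least $A\rho$, where $A\ge A_0$. By Lemma 10, the conditional probability that this accuracy holds and $\tau>N$ is at most $\exp(-c\min\{e^{c\sqrt A},\sqrt N\})$. Splitting the norm into dyadic ranges and using Lemma 7,
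$$\Pr[\mathrm{PU}]\le C\psi(\rho)+e^{-c\sqrt N}+C\psi(\rho)\sum_{j\ge0}2^{jd}\exp\big(-ce^{c2^{j/2}}\big)\le C\psi(\rho).$$

*Part (b).* The solo process has $\delta_1\le1/K_1$ in all rounds $n>\lceil N/2\rceil$, except with probability $CK_1^3e^{-cN/K_1^2}$. Since $K_1^{-2}\ge cK_1p_1^{K_1}$ and $Np_1^{K_1}\ge1$, this is at most $C\exp(-cNp_1^{K_1})$. In each such round up to $\tau$, (1) gives $h_2\ge cp_1^{K_1}$. The claim follows. ∎

### B.2 Proof of Theorem 2

*Lower bound.* In each round before $\tau$, regret is at least $(q_2^*-q_1^*)_+$. Apply Wald's identity up to round $\min\{\tau,\lfloor T\rfloor\}$ and remove the last term. By (9),
$$\mathbb E[\mathrm{Reg}(N)]\ge\Delta_2\,\mathbb E\min\{\tau,\lfloor T\rfloor\}-\mathbb E\max_{n\le N}(q_2^*-q_1^*)_+\ge c\Delta_2T_2\Psi_2-C\sqrt{\log(NK)}.$$
Exchange the labels and average the two bounds.

*Upper bound.* By (4) and (7), for each $g$,
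$$\mathbb E\sum_nh_g\mathbf 1\{g\text{ inaccurate}\}\le C\ell^3,\qquad\mathbb E\sum_{n\le N}h_g\min\{\delta_g^2,1\}\le C\ell\log N.\tag{10}$$
In each round, call a group with $h_g\ge1/2$ the *leader*, breaking ties arbitrarily, and call the other the *trailer*. There are three kinds of rounds.

1. Both groups are accurate. By Lemma 11(c) and (10), these rounds cost at most $C\ell^{5/2}\log N$ in total.
2. The leader is inaccurate. By (10), the expected number of these rounds is at most $C\ell^3$. Each costs at most $C\sqrt\ell$.
3. Only the trailer $g$ is inaccurate. Let $U_g$ be the number of these rounds. We have $h\sqrt{\log(eK/h)}\le(h+1/N)\sqrt{\log(eKN)}$ for $0<h\le1$. Lemma 11(a) and (10) bound their total cost by $\Delta_g\mathbb EU_g+C\ell^4\log N$.

Thus
$$\mathbb E[\mathrm{Reg}(N)]\le C\ell^4\log N+\sum_g\Delta_g\mathbb EU_g.\tag{11}$$

Consider the rounds counted by $U_2$. Those with $\delta_1>1/K_1$ have $h_1\ge1/2$, so by (4) and (7) their expected number is at most $C\ell K_1^2$. In the others, (1) gives $h_2\ge cp_1^{K_1}$. By (10), their expected number is at most $C\ell^3p_1^{-K_1}$. Since $K_1^2\le Cp_1^{-K_1}$ and $U_2\le N$, we obtain $\mathbb EU_2\le C\ell^3T_2$. The same argument applies to $U_1$. ∎

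### B.3 Proof of Theorem 3

Now $T_1\le C$ and $\Delta_g\le C\sqrt\ell$. By (11), it suffices to prove
$$\mathbb EU_2\le CT\psi(\rho)+C\ell^3.$$
Since $K_2$ is fixed, $\rho^2\asymp\min\{1,\omega/L\}$ and $\rho\ge c/L$. Let $\rho_0$ be a small constant.

Suppose $\rho\ge\rho_0$. If $T=N$, use $U_2\le N$. If $T<N$, then $\eta=1$ and $\rho\le1/L$. So $T$ is bounded, and $\mathbb EU_2\le C\ell^3T\le C\ell^3$.

Suppose $\rho<\rho_0$. Then $L\ge c/\rho_0$ and $\log K_1\le C\rho_0^2L+\log L+C$. Hence $\ell/L$ is as small as we wish when $\rho_0$ is small. Since $T\psi(\rho)\ge cT/L$, terms of size $\sqrt T\,L^{O(1)}$ are negligible.

The rounds counted by $U_2$ with $\delta_1>1/L$ have expected number at most $C\ell L^2$, by (4) and (7). We split the remaining rounds according to $|\hat\theta_2|$.

- Suppose $|\hat\theta_2|>r_0/2$. Group 1's top score is at most $C\sqrt\ell$ with probability at least $1/2$. So $h_2\ge e^{-C\ell}\ge cT^{-1/2}$ for small $\rho_0$. By (10), these rounds contribute at most $C\ell^3\sqrt T$.
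- Suppose $|\hat\theta_2|\le A_0\rho$. If $T=N$, these rounds contribute at most $N\,G(A_0\rho)$. If $T<N$, then $K_1\asymp L$, and (1) gives $h_2\ge c/T$. By (4), they again contribute at most $CT\,G(A_0\rho)$. Lemma 12 bounds this by $CT\psi(\rho)$.
- Suppose $A\rho<|\hat\theta_2|\le2A\rho$, where $A=2^jA_0$ and $A\rho\le r_0/2$. By (4) and Lemmas 10 and 12, these rounds contribute at most $CA\psi(\rho)(Te^{-c\sqrt A}+\sqrt T)$. The sum over $j$ is at most $CT\psi(\rho)+CL\sqrt T$.

Adding the contributions proves the theorem. ∎

### B.4 Proof of Theorem 4

Let $k_1=C_5\ell^4$ for a large constant $C_5$. For $n\ge k_1$, the ratio $b_n^4/n$ is below any prescribed constant. Also, $b_n\ge2\sqrt{\ell\log n}$ exceeds any prescribed multiple of $\sqrt\ell$. In particular, at most one group is short.

Suppose that $g$ is short in such a round and $\bar g$ is accurate. The top score of $\bar g$ is below $b_n$ with probability at least $1/2$. Independently, the top score of $g$ is positive with probability at least $c$. Hence
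$$h_g\ge c.\tag{12}$$

*Step 1: accuracy.* Let $\mathcal B_n$ be the event that, in some round up to $n$, a group with at least $b_n^4/16$ hires is inaccurate. Lemma 6 with $B=Cn\ell$, together with $b_n\ge\ell$, gives
$$\Pr[\mathcal B_n]\le Cn^2\ell e^{-cb_n^2}\le Cn^{-3}.$$

Let $n\ge2k_1$, and note that $b_k\ge b_n/2$ for $k\ge n/2$. If $N_g(n)<b_n^4/16$, then $g$ is short in all rounds of $[n/2,n)$. Outside $\mathcal B_n$, its rival is accurate in all of them, so (12) applies. Comparison with a binomial variable and the Chernoff bound show that so few hires then have probability at most $e^{-cn}$. Consequently,
$$\Pr[\text{some group is inaccurate in round }n]\le Cn^{-3}\qquad(n\ge2k_1).\tag{13}$$

*Step 2: the end of the subsidies.* Let $k_2=K^{C_6}\ge4k_1$ for a large constant $C_6$. For $n\ge k_2$, we have $\pi_g\ge n^{-1/2}$, and $b_n^4/\sqrt n$ is small.

If $g$ is short in round $n$, its rival has at least $n/2-1-b_n^4\ge b_n^4$ hires throughout $[n/2,n)$ and is not subsidized there. By (13), both groups are accurate throughout these rounds except with probability $Cn^{-2}$. Lemma 11(b) then gives $h_g\ge n^{-1/2}/4$ in each of them. Another Chernoff bound yields
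$$\Pr[g\text{ is short in round }n]\le Cn^{-2}+e^{-c\sqrt n}\le Cn^{-2}.\tag{14}$$

*Step 3: budget.* Before round $k_2$, each group has at most $b_{k_2}^4+1\le C\ell^4$ subsidized hires. Each costs at most $b_{k_2}\le C\ell$. By (14), the later expected cost is at most $C\sum_{n\ge k_2}b_nn^{-2}\le C$. Hence $\mathbb E[\mathrm{Sub}(\infty)]\le C\ell^5$.

Next count the rounds with an offer. There are at most $2k_1$ of them before round $2k_1$. By (13) and (14), the later rounds with an inaccurate group, and the offers from round $k_2$ on, have expected number at most $C$. In every other round with an offer, a subsidized hire occurs with probability at least $c$, by (12). The expected total is therefore at most $C\ell^4$.

*Step 4: regret.* Rounds with an offer or an inaccurate group have expected number at most $C\ell^4$. By Lemma 11(a), they cost at most $C\ell^{9/2}$.

By (2), rounds with an offer add at most $C\ell^5$ to $\mathbb E\operatorname{tr}\bar V_t$. Every other hire has conditional second moment at most $CK$, as under laissez-faire. So $B=CK$ is valid in Lemma 6, and (7) holds. By Lemma 11(c) and (4), the remaining rounds cost at most $C\ell^{5/2}\log N$. ∎

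### B.5 Proof of Theorem 5

In round $n$, let $b$ be the largest $x_i'\theta^0$ in group 2, and let $w=q_1^*/b$. The law of $(b,w)$ does not depend on $z$, and its density is at least $c_K$ on $[1,2]^2$. On this square, group 2 is the right choice exactly when $w<z$. Choosing the wrong group costs at least $|w-z|$.

Let $f(b,w)$ be the probability of hiring from group 2, given the past and $(b,w)$. With integrals over $[1,2]^2$, put
$$\hat z=1+\iint f,\qquad \varepsilon=\iint|f-\mathbf 1\{w<z\}|.$$
Then $\hat z$ is a statistic of the past, and $|\hat z-z|\le\varepsilon$. Since the integrand defining $\varepsilon$ is at most one,
$$\mathrm{reg}\ge c_K\iint|w-z|\,|f-\mathbf 1\{w<z\}|\ge c_K\varepsilon^2/4\ge c_K(\hat z-z)^2/4.$$

Give $z$ a smooth prior on $[1,2]$ that vanishes at the endpoints and has finite Fisher information $J$. The van Trees inequality (Gill and Levit, 1995) states that the Bayes mean squared error of any estimator is at least $1/(J+\bar I)$, where $\bar I$ is the prior average of the Fisher information of the data.

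Each observed group-2 skill contributes $(x'\theta^0)^2/\sigma_\epsilon^2$ to this information, so (2) gives $\bar I\le C\ell n$. The Bayes regret in round $n$ is therefore at least $c_K/n$, after decreasing $c_K$. Summing over $n\le N$ proves the theorem. ∎
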